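# Stability of decompositions and representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bjerkevik showed that nearby multiparameter persistence modules have a common approximate decomposition, with an error that grows linearly with the pointwise dimension. We ask when the dependence on dimension disappears if closeness and error are both measured as fractions of the total dimension. We answer this for every finite poset, and more generally for every finite-dimensional algebra over a perfect field.

Over a finite field, decomposition is Lipschitz stable exactly when the representation type is finite, and stable exactly when it is tame. In the wild case a fixed fraction can be lost however close the modules are. Over an infinite field only finite type is stable. We also prove a dimension-free stability theorem for decompositions into a bounded number of parts, which holds in particular for $\mathbb R^n$-modules.

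## 1 Introduction

One-parameter barcodes can be used on large data sets because their stability does not deteriorate with size. The constant in the algebraic stability theorem is the same for ten bars as for ten million. With several parameters even qualitative stability fails, since every finitely presented module is arbitrarily close to an indecomposable one [BS].

Bjerkevik [Bj] showed how to repair this. Instead of matching the summands of two modules, one trims each summand, lets it fall apart, and looks for a *common refinement*. He proved that $\epsilon$-interleaved modules have a common $2r\epsilon$-refinement, where $r$ is the maximal pointwise dimension of one of them. He also proved that a factor of order $r$ is needed [Bj, Theorems 5.4 and 5.9].

This Krull–Schmidt theorem for nearby modules weakens as the modules grow. The counterexample, however, only prevents us from approximating every summand well at every point. Suppose we agree to lose one percent of the total dimension. Is there then a theorem that does not depend on the size of the modules at all? In this paper we determine exactly when there is.

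Let $A$ be a finite-dimensional algebra, for instance the incidence algebra of a finite poset. We compare modules in the path metric $d$ of [BSS], which counts the dimensions that must be discarded to make two modules isomorphic. Consider all pairs of modules whose distance is at most a fraction $\delta$ of their total dimension. Let $\omega_A(\delta)$ be the worst-case fraction that is lost in passing to their best common refinement (Definition 2.2). Decomposition is stable, uniformly in the dimension, precisely when $\omega_A(\delta)\to0$ as $\delta\to 0$.

**Main Theorem.** *Let $A$ be a finite-dimensional algebra over a finite field. There are constants $c,C>0$, depending only on $A$, such that the following hold for all small $\delta>0$.*

1. *If $A$ is of finite type, then $\omega_A(\delta)\le C\delta$.*
2. *If $A$ is tame and not of finite type, then $\omega_A(\delta)\to0$ as $\delta\to0$, but $\omega_A(\delta)\ge c/\log(1/\delta)$.*
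3. *If $A$ is wild, then $\omega_A(\delta)\ge c$.*

*Over an infinite perfect field, 1 still holds, and $\omega_A(\delta)\ge c$ whenever $A$ is not of finite type.*

Over a finite field, then, stability of decompositions detects the finite–tame–wild trichotomy. Hölder stability already forces finite type. For two-parameter persistence over $\mathbb F_2$, the known representation types of grids (see [BBOS]) give the following.

| Grid | Decomposition |
|---|---|
| $1\times n$, $2\times2$, $2\times3$, $2\times4$ | Lipschitz stable |
| $2\times5$, $3\times3$ | stable, but not Hölder stable |
| all other grids, up to transposition | unstable |

Most grids are wild, so it matters what survives there. We show that instability requires summands that are both numerous and large. Decompositions into a bounded number of parts are stable in any abelian category, with a modulus that depends on nothing else (Theorem 3.1). This applies to interleaved $\mathbb R^n$-modules (Corollary 3.2). Modules whose summands come from a fixed finite list, such as interval decomposable modules over a finite poset, are Lipschitz stable (Proposition 3.4).

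The hardest positive statement is the convergence in 2. In Section 4 we cut modules over tame algebras into pieces of bounded size. This alone does not give stability: it also works over algebraically closed fields, where stability fails. In Section 5 we show how to cut two nearby modules into the *same* pieces while respecting both decompositions. Section 6 contains the lower bounds.

### 1.1 Other work on approximate decompositions

Our refinements are the $\infty$-refinements of [Bj, Section 4.3], charged by the dimension they lose. For the interleaving distance, recent work treats the pruning distance of upset decomposable modules [Ne] and Hausdorff stability of barcodes [ANSZ]; see [BBS] for a survey. The Main Theorem concerns a different distance, and does not decide the conjectures in [Bj].

The closest work on the algebraic side is Elek's limit theory for modules [El]. He calls an algebra *amenable* if its modules can be cut into bounded pieces at small relative cost, and conjectured that this is equivalent to tameness. He proved amenability for string algebras. Eckert proved it for tame hereditary, tame concealed and clannish algebras, and disproved it for finitely controlled wild algebras [E1, E2, E3]. We need amenability of all tame algebras as a tool, so we give a complete proof. It uses Belitskii's algorithm [Be], as developed by Sergeichuk [Se].

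The use of ultraproducts of modules and of almost invariant subspaces follows Elek, who also observed that multiplicities of summands are continuous in his sense. Lemma 4.6 is a finite-field relative of Crawley-Boevey's formula for general homomorphisms [CB].

## 2 Distances, refinements and representation type

### 2.1 Measuring by volume

A **volume** on an essentially small abelian category is a function $M\mapsto|M|\in[0,\infty)$ that is additive on short exact sequences. Our main example is the dimension of a module over an algebra. For persistence modules over a finite poset this is $\sum_p\dim M_p$. Another example is $\int\dim M_p\,d\mu(p)$ on finitely presented $\mathbb R^n$-modules, for a finite Borel measure $\mu$.

We write $Q\le M$ if $Q$ is isomorphic to a subquotient of $M$. This relation is transitive.

**Definition 2.1.** The **path distance** is
$$d(M,N)=\inf\{|M|+|N|-2|Q| : Q\le M,\ Q\le N\}.$$

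Two subquotients $I_1/K_1$ and $I_2/K_2$ of an object have the common subquotient $(I_1\cap I_2)/(K_1\cap I_2+I_1\cap K_2)$. The volume it loses is at most the sum of what they lose, which gives the triangle inequality. It follows that $d$ is the infimum of the total volume of kernels and cokernels along zigzags of morphisms, which is the definition in [BSS].

From now on, except in Section 3.1, $A$ is an algebra of finite dimension $a$ over a perfect field $k$. Modules are finite-dimensional, and $|M|=\dim_kM$.

**Definition 2.2.** Let $M=\bigoplus M_i$ with each $M_i$ indecomposable. A **refinement** of $M$ is a module isomorphic to $\bigoplus Q_i$ with $Q_i\le M_i$. Let $\operatorname{Ref}(M,N)$ be the minimum of $|M|+|N|-2|Q|$ over all common refinements $Q$ of $M$ and $N$, and put
$$\omega_A(\delta)=\sup\left\{\frac{\operatorname{Ref}(M,N)}{|M|+|N|} : M\oplus N\neq0,\ d(M,N)\le\delta(|M|+|N|)\right\}.$$

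Let $M=\bigoplus M_i$ and $N=\bigoplus N_j$ be arbitrary decompositions. By the Krull–Schmidt theorem, any common refinement can be written as $\bigoplus Q_{ij}$ with
$$\bigoplus\nolimits_jQ_{ij}\le M_i\quad\text{and}\quad\bigoplus\nolimits_iQ_{ij}\le N_j\qquad\text{for all }i,j.\tag{1}$$

### 2.2 Representation type

Suppose first that $k$ is algebraically closed.

- $A$ is of **finite type** if it has finitely many indecomposable modules up to isomorphism.
- $A$ is **tame** if for each $n$ there are finitely many $A$–$k[t]$-bimodules $B$, free of rank $n$ over $k[t]$, such that every indecomposable of dimension $n$ is isomorphic to a fiber $B_z=B/B(t-z)$ of one of them. This includes finite type.
- $A$ is **wild** if there is an $A$–$k\langle x,y\rangle$-bimodule $B$, free of finite rank over $k\langle x,y\rangle$, such that $B\otimes-$ preserves indecomposability and non-isomorphism of finite-dimensional modules.

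Every algebra is either tame or wild, and not both [Dr].

For general $k$, a bar denotes extension of scalars to the algebraic closure $\bar k$, and the type of $A$ is by definition that of $\bar A$. If $\bar A$ is of finite type, then $A$ has finitely many indecomposables [JL].

**Remark 2.3.** A bimodule $B'$ for $\bar A$ of either kind above is defined over a finite extension $k'$ of $k$. Restricting scalars from $k'$ to $k$ gives an $A$–$k[t]$- or $A$–$k\langle x,y\rangle$-bimodule $B$, free of finite rank on the right. Since $k'/k$ is separable, $\bar B$ is a direct sum of Galois conjugates of $B'$, one of which is $B'$.

## 3 Stability in every representation type

We begin with the two situations in which representation type plays no role. Both are used in Section 5.

### 3.1 Decompositions with few parts

**Theorem 3.1.** *For all $b\in\mathbb N$ and $\epsilon>0$ there is a $\delta>0$ such that the following holds in every abelian category with a volume. Let $M=\bigoplus_{i=1}^bM_i$ and $N=\bigoplus_{j=1}^bN_j$, and suppose $d(M,N)\le\delta(|M|+|N|)$. Then there are objects $Q_{ij}$ satisfying (1) with*
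$$|M|+|N|-2\sum|Q_{ij}|\le\epsilon(|M|+|N|).$$

The idea is to pass to a limit category in which nearby objects are isomorphic, and to prove Fitting's lemma there.

*Proof.* Suppose not. After rescaling, we have categories $\mathcal A_n$ and counterexamples $M_n,N_n$ with $|M_n|+|N_n|=1$ and $d(M_n,N_n)\to0$.

Let $\mathcal B$ be the abelian category of sequences $(X_n)$ of bounded volume, with $X_n$ in $\mathcal A_n$. Put $\ell(X)=\lim|X_n|$ along a fixed nonprincipal ultrafilter. The *null* objects, those with $\ell=0$, form a Serre subcategory. Let $\mathcal C$ be the quotient. Then $\ell$ is a volume on $\mathcal C$ that vanishes only on $0$, so monic endomorphisms are automorphisms. The objects $M=(M_n)$ and $N=(N_n)$ are isomorphic in $\mathcal C$.

*Countable chains.* Let $K^1\subseteq K^2\subseteq\cdots$ be subobjects of $M$ in $\mathcal C$, and put $\lambda=\sup\ell(K^t)$. Represent them by nested subobjects in $\mathcal B$, and set $K^0=0$. Let $t(n)$ be the largest $t\le n$ with $|K^t_n|\le\lambda+1/t$, or $0$ if there is none. Then $t(n)\to\infty$ along the ultrafilter. So $K=(K_n^{t(n)})$ contains every $K^t$ in $\mathcal C$ and has volume $\lambda$.

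By comparing volumes, $K$ is the supremum of the chain. A subobject that meets every $K^t$ trivially also meets $K$ trivially, since the intersection embeds in each $K/K^t$. Dually, a decreasing chain has an infimum, whose volume is the limit of the volumes.

*Fitting's lemma.* For $f\in\operatorname{End}_{\mathcal C}(M)$, let $K=\sup\ker f^t$ and $I=\inf\operatorname{im}f^t$. Both are $f$-invariant, and $\ell(K)+\ell(I)=\ell(M)$. Moreover,
$$\ell(I\cap\ker f)\le\ell(\operatorname{im}f^t)-\ell(\operatorname{im}f^{t+1})\to0,$$
so $f$ is an automorphism of $I$. Both $I$ and $\ker(1-f)$ meet every $\ker f^t$ trivially. Hence $M=K\oplus I$, and $1-f$ is an automorphism of $K$. If $e$ is the projection onto $K$, then $f-e$ is a unit.

*Refinement.* A ring in which every element is an idempotent plus a unit is an exchange ring [Ni, Proposition 1.8]. Over an exchange ring, any two finite decompositions of a finitely generated projective module have isomorphic refinements [AGOP, Section 1]. We apply this through the equivalence $\operatorname{Hom}_{\mathcal C}(M,-)$ between summands of finite powers of $M$ and finitely generated projective $\operatorname{End}_{\mathcal C}(M)$-modules. It gives objects $Q_{ij}$ with $\bigoplus_jQ_{ij}\cong M_i$ and $\bigoplus_iQ_{ij}\cong N_j$ in $\mathcal C$.

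Each of these isomorphisms is represented in $\mathcal B$ by a morphism with null kernel, from a subobject of the direct sum with null quotient, to a quotient of $M_i$ or $N_j$. Intersect $Q_{ij}$ with the two relevant domains. Then divide it by the projections of the two kernels of the restricted morphisms. This does not change $\ell(Q_{ij})$, and now (1) holds for every $n$. Since $\sum\ell(Q_{ij})=\frac12$, we have a contradiction. ∎

The parts need not be indecomposable. By merging only summands of relative volume below $\theta$, any finite decomposition becomes one with $O(1/\theta)$ parts. So the theorem gives stability at every fixed resolution.

For an $\mathbb R^n$-module $M$, the erosion $\operatorname{Er}_\gamma(M)$ is, up to isomorphism, the image of the shift map $M(-\gamma)\to M(\gamma)$.

**Corollary 3.2.** *Let $b,\epsilon,\delta$ be as in Theorem 3.1, and measure volume with any finite Borel measure. Let $M$ and $N$ be $\gamma$-interleaved finitely presented $\mathbb R^n$-modules, each of which loses at most a fraction $\delta$ of its volume under $\operatorname{Er}_\gamma$. Then the conclusion of Theorem 3.1 holds for any decompositions of $M$ and $N$ into $b$ parts.*

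*Proof.* By [Bj, Theorem 4.7 (i)], $M$ and $N$ have a common subquotient $Q$ with $\operatorname{Er}_\gamma(M)\le Q$ and $\operatorname{Er}_\gamma(N)\le Q$. It is built from kernels and images, so it is finitely presented. Thus $d(M,N)\le\delta(|M|+|N|)$. ∎

### 3.2 Modules with small summands

For an indecomposable $Y$, let $\mu_Y(M)$ be its multiplicity as a direct summand of $M$. For a finite set $\mathcal T$ of modules and a choice $U=(U_Y)_{Y\in\mathcal T}$ of linear subspaces $U_Y\subseteq Y$, put
$$t_U(M)=\dim\sum_{Y\in\mathcal T}\ \sum_{\phi\colon Y\to M}\phi(U_Y).$$
This function is additive on direct sums, monotone under inclusion, and at most $|M|$.

**Lemma 3.3.** *Each $\mu_Y$ and each $t_U$ is Lipschitz with respect to $d$.*

*Proof.* Let $h_Z(M)=\dim\operatorname{Hom}(Z,M)$, and choose a presentation $A^u\to A^v\to Z\to 0$. Then $\operatorname{Hom}(Z,M)$ is the kernel of a natural map $M^v\to M^u$. By the snake lemma, passing to a submodule or quotient changes $h_Z$ by at most $u+v$ times the dimension lost. So $h_Z$ is Lipschitz.

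For any $\phi\colon Y\to E$, the map $\phi^*\colon\operatorname{Hom}(E,M)\to\operatorname{Hom}(Y,M)$ has rank $h_E(M)-h_{\operatorname{coker}\phi}(M)$. This rank is therefore Lipschitz too.

For $\mu_Y$, let $\phi$ be a left almost split morphism [ARS, Chapter V]. The cokernel of $\phi^*$ then has dimension $\mu_Y(M)\dim(\operatorname{End}Y/\operatorname{rad}\operatorname{End}Y)$. For $t_U$, list bases of the $U_Y$ as $u_l\in Y_l$. Let $\phi\colon A\to\bigoplus Y_l$ send $1$ to $(u_l)$. Then $\phi^*$ has rank $t_U(M)$. ∎

**Proposition 3.4.** *For every finite set $\mathcal T$ of indecomposables there is a $C$ such that $\operatorname{Ref}(M,N)\le C\,d(M,N)$ whenever $M$ is a direct sum of members of $\mathcal T$ and $N$ is arbitrary.*

*Proof.* The common direct summand $Q=\bigoplus_{Y\in\mathcal T}Y^{\min(\mu_Y(M),\mu_Y(N))}$ is a common refinement. By Lemma 3.3, $|M|-|Q|$ is at most a constant times $d(M,N)$. Also $|N|\le|M|+d(M,N)$. ∎

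This proves part 1 of the Main Theorem over every perfect field.

## 4 Cutting modules over tame algebras

The goal of this section is the following tool.

**Theorem 4.1.** *Let $A$ be tame and $k$ finite. For every $\epsilon>0$ there is an $L$ such that every module $M$ has a submodule of dimension at least $(1-\epsilon)|M|$ that is a direct sum of modules of dimension at most $L$.*

We first work over an algebraically closed field, where we cut a module in two.

**Proposition 4.2.** *Let $A$ be tame and $k$ algebraically closed. There is a $C$ such that every module $M$ of dimension $n$ has a submodule $M'\oplus M''$ of codimension at most $C\sqrt n$ with $|M'|,|M''|\le\frac34n$.*

Belitskii's algorithm brings a presentation matrix to a form whose nonzero entries are the edges of a forest, together with some eigenvalues. Forests are easy to cut, so the eigenvalues are the problem. Whenever one appears in a large connected piece, we overwrite it with a new transcendental number. Tameness allows only one such number per indecomposable summand, so this happens rarely.

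### 4.1 Reducing a presentation

Let $k$ be algebraically closed, and let $K$ be an algebraically closed extension of infinite transcendence degree.

Fix representatives $P_x$ of the indecomposable projective $A$-modules. Choose a basis $\gamma_1,\gamma_2,\dots$ of $\bigoplus_{x,y}\operatorname{Hom}(P_y,P_x)$ that respects the direct sum, starts with the identity maps, and is adapted to the powers of the radical. Composing $\gamma_\alpha$ with a radical map then gives a combination of the $\gamma_\beta$ with $\beta>\alpha$.

Let $F\colon P^1\to P^0$ be a minimal projective presentation of $M\otimes K$, where $P^e=\bigoplus_{i\in I_e}P_{x(i)}\otimes K$. The index set $I=I_0\sqcup I_1$ has $\nu\le(a+1)n$ elements. A map in $\mathcal M=\operatorname{Hom}(P^1,P^0)$ has an *entry* in $K$ at each position $(\alpha,i,j)$, namely the coefficient of $\gamma_\alpha$ in its $(i,j)$ component.

The space $\mathcal M$ is a bimodule over $\Lambda=\operatorname{End}P^0\times\operatorname{End}P^1$, and isomorphic maps are conjugate under $\Lambda^\times$. For $g\in\Lambda$, let $\hat g$ be the $I\times I$ matrix of coefficients of identity maps. Then $g\mapsto\hat g$ is an algebra homomorphism with nilpotent kernel.

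A *stage* of the algorithm consists of a map $F\in\mathcal M$ and the following data.

- An ordered partition of $I$ into ordered **strips**. The indices in a strip lie in the same $I_e$ and have the same label $x(i)$.
- A partition of the strips into **classes**, where strips in the same class have the same size. For each $l$, the $l$-th elements of the strips in a class form a **cluster**.
- A set of **finished** blocks. For strips $p\subseteq I_0$ and $r\subseteq I_1$ whose labels match $\gamma_\alpha$, the block $(\alpha,p,r)$ consists of the positions $(\alpha,i,j)$ with $i\in p$ and $j\in r$.

Let $T$ and $R$ consist of the $g\in\Lambda$ for which $\hat g$ is block upper triangular and strictly block upper triangular, respectively. Let $D\subseteq T$ consist of the scalar block diagonal matrices that have the same block on all strips of a class. Let $\mathcal N\subseteq\mathcal M$ be the space of maps vanishing on the finished blocks, and put
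$$S=\{g\in T: gF-Fg\in\mathcal N\}.$$
We maintain three conditions.

- **(a)** $\mathcal N$ is a $T$-sub-bimodule of $\mathcal M$.
- **(b)** $S=D\oplus(S\cap R)$.
- **(c)** If $g\in\Lambda$ and $gF'=F''g$ with $F',F''\in F+\mathcal N$, then $g\in S$.

By (a), $S$ is an algebra that depends only on the coset $F+\mathcal N$, and conjugation by its units preserves this coset. We will only change $F$ within the coset, so finished entries never change.

At the start, the strips are as large as possible, each is its own class, and no block is finished. The three conditions hold with $S=T=\Lambda$.

**A step.** Choose the unfinished block $(\alpha,p,r)$ with $\alpha$ smallest, then $p$ last, then $r$ first. Let $\mathcal N'\subset\mathcal N$ consist of the maps that also vanish on this block. For $g\in R$ and $G\in\mathcal N$, the chosen blocks of $gG$ and $Gg$ involve only finished blocks of $G$. Hence $R\mathcal N+\mathcal NR\subseteq\mathcal N'$, and $\mathcal N'$ is a $T$-sub-bimodule.

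Let $F^\circ$ agree with $F$ on the finished blocks and vanish elsewhere. For $g\in S$, let $\partial g$ be the chosen block of $gF^\circ-F^\circ g$. If $F',F''\in F+\mathcal N$ have chosen blocks $H',H''$, then the chosen block of $gF'-F''g$ is
$$\partial g+\hat g_{pp}H'-H''\hat g_{rr}.\tag{2}$$

For $g\in D$, the map $gF^\circ-F^\circ g$ lies in $\mathcal N$ and is supported on finished blocks, so it is zero. Thus $\partial$ is a $D$-bimodule map that vanishes on $D$. Its image is therefore either zero or the space of all $p\times r$ matrices. Let $H$ be the chosen block of $F$.

*Case 1: $\partial\ne0$.* Choose $g\in S\cap R$ with $\partial g=-H$, and conjugate $F$ by $1+g$. By (2), the block becomes zero. Strips and classes are unchanged.

*Case 2: $\partial=0$, and $p,r$ lie in different classes.* Conjugate by a unit of $D$ so that $H=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, where $1$ is an identity matrix. Split every strip in the class of $p$ like the rows of this matrix, and every strip in the class of $r$ like its columns. The first halves in the class of $p$ and the second halves in the class of $r$ form one new class. The two remaining kinds of halves form one class each.

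*Case 3: $\partial=0$, and $p,r$ lie in the same class.* If the clusters of this class have more than $\sqrt\nu$ elements, first overwrite $H$ by a diagonal matrix of new **parameters**. These are elements of $K$, chosen so that all parameters are algebraically independent over $k$.

Now conjugate by a unit of $D$ to put $H$ in Jordan form, with the basis ordered as follows. Group the basis vectors by their eigenvalue $\lambda$, their height $h$ in their Jordan chain, and the length $s$ of that chain. Order the groups by $\lambda$ in any way, then by increasing $h$, then by decreasing $s$. Use the same order of chains in all groups with given $(\lambda,s)$. Split every strip of the class into these groups. The new strips with the same $(\lambda,s)$ form a class.

In each case we declare the chosen block finished. Pieces of finished blocks count as finished, and empty strips are discarded.

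**The conditions persist.** Denote the new data by primes. Condition (a) holds because $T'\subseteq T$. Put $S^*=\{g\in S:gF-Fg\in\mathcal N'\}$. We claim that $D'\subseteq S^*\subseteq D'\oplus R'$.

In Case 1, $S^*=\ker\partial$ and the claim is clear. In Cases 2 and 3, (2) shows that $S^*$ is defined in $S$ by $\hat g_{pp}H=H\hat g_{rr}$. Elements of $D'$ satisfy this equation. Conversely, the equation forces $\hat g_{pp}$ and $\hat g_{rr}$ to be upper triangular for the new strips, with equal diagonal blocks on each new class.

In Case 2 this is a direct computation. In Case 3, let $N=H-\lambda$ on the generalized eigenspace of $\lambda$. Anything that commutes with $H$ preserves the subspaces $\ker N^{h-1}+(\ker N^h\cap\operatorname{im}N^{s-h})$, which give the triangular form. Commuting with $N$ makes the diagonal blocks for consecutive $h$ equal. Together with (b) and $R\subseteq R'$, this proves the claim.

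The claim gives $S'=S^*$ and the new (b). If $gF'=F''g$ with $F',F''\in F+\mathcal N'$, then $g\in S$ by the old (c). Then $gF-Fg\in\mathcal N'$, so $g\in S'$. This is the new (c).

**The output.** Each step finishes at least one position, so the algorithm ends with $\mathcal N=0$. Call the nonzero entries created in Case 2, and the nonzero off-diagonal entries created in Case 3, **links**. All other nonzero entries are eigenvalues from Case 3, and each of these joins two indices that were already in the same cluster.

A step merges clusters in pairs or along Jordan chains, with one link for each merger. So the links form a forest on $I$, in which every cluster of every stage spans a subtree. In particular, the final map is $F=\bigoplus F_J$, where $J$ runs over the final clusters.

By (c), the final $S$ is the endomorphism algebra of $F$. By (b), the endomorphism algebra of each $F_J$ is local. So each $F_J$ is an indecomposable map between projectives.

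### 4.2 Counting parameters

**Lemma 4.3.** *If $A$ is tame, each $F_J$ contains at most one parameter.*

*Proof.* An indecomposable map between projectives is an isomorphism, a map to zero, or a minimal presentation of an indecomposable module. In each dimension, the defining property of tameness is a first-order statement with constants in $k$. Hence it holds over $K$ with the same bimodules.

It follows that $F_J$ is conjugate to a map with entries in an algebraically closed field $K'$, where $k\subseteq K'\subseteq K$ and $K'$ has transcendence degree at most one over $k$. It suffices to show that all entries of $F_J$ lie in $K'$.

Suppose not, and consider the first step that gives $F_J$ an entry $\lambda\notin K'$. This is a Case 3 step, and $\lambda$ is a diagonal entry of the resulting upper triangular block $H$. Since $\lambda$ is transcendental over $K'$, there is a $\sigma\in\operatorname{Aut}(K/K')$ such that $\sigma\lambda$ is not an eigenvalue of $H$.

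Apply $\sigma$ to the entries of $F_J$, and leave the rest of $F$ alone. The resulting map $F''$ is conjugate to $F$, because $\sigma$ fixes a conjugate of $F_J$. It also agrees with $F$ on all blocks finished before this step. By (c) and (2), its chosen block $H''$ is similar to $H$. But $H''$ is upper triangular with $\sigma\lambda$ on the diagonal, a contradiction. ∎

*Proof of Proposition 4.2.* We first find a quotient of $M\otimes K$ of the required form.

Parameters occur only in final clusters with more than $\sqrt\nu$ elements. By Lemma 4.3 there are at most $\sqrt\nu$ of them. Overwriting a block with $u$ parameters changes $u$ columns of $F$, so it changes $F$ by a map of $K$-rank at most $au$. Conjugation preserves rank. Hence the final $F$ differs from a presentation of $M\otimes K$ by rank at most $a\sqrt\nu$. Now replace the parameters by zero, which costs another $a\sqrt\nu$.

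Among the clusters of all stages with at most $\sqrt\nu$ elements, call the maximal ones *nodes*. They partition $I$. Every remaining nonzero entry is a link or lies inside a node. Nodes span subtrees, so the links between different nodes form a forest on the set of nodes.

Let $\beta=3a(a+1)$, and root the trees of this forest. While some subtree contains more than $\nu/\beta$ indices, take a minimal such subtree, delete its root, and set the rest of it aside. At most $\beta$ nodes are deleted, and each remaining component has at most $\nu/\beta\le n/(3a)$ indices.

Replace the rows and columns of the deleted nodes by zero, and call the result $\tilde F$. It differs from a presentation of $M\otimes K$ by a map whose image $Z\subseteq P^0$ has dimension at most
$$s=a(\beta+2)\sqrt{(a+1)n}.$$

If $s>n/12$, the zero quotient loses at most $12s$ dimensions. Otherwise $X=\operatorname{coker}\tilde F$ has dimension within $s$ of $n$, and it is a direct sum of modules of dimension at most $n/3$. Group these as $X=X'\oplus X''$ with $n/3\le\dim X'\le2n/3$. Then $\dim X''\le\frac34n$.

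Divide $X'$ and $X''$ by the projections of the image of $Z$. The direct sum of the results is a quotient of $P^0/(\operatorname{im}\tilde F+Z)$, and hence of $M\otimes K$. Its dimension is at least $n-3s$.

The existence of such a quotient is a first-order statement, so it also holds over $k$. Finally, apply this to the dual of $M$ over the tame algebra $A^{\mathrm{op}}$, and dualize. ∎

We now iterate, as in Lipton and Tarjan's work on planar graphs [LT].

**Corollary 4.4.** *The conclusion of Theorem 4.1 holds over algebraically closed fields.*

*Proof.* Apply Proposition 4.2 repeatedly to every piece of dimension greater than $L$. Fix $j\ge0$, and consider the pieces with dimension in $(L(4/3)^j,L(4/3)^{j+1}]$. None of them descends from another, so their dimensions sum to at most $|M|$. Cutting them costs at most $C|M|/\sqrt{L(4/3)^j}$. Summing over $j$, the total cost is at most $8C|M|/\sqrt L$. ∎

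### 4.3 Descent to finite fields

Let $k=\mathbb F_q$. The pieces given by Corollary 4.4 need not be defined over $k$. We first replace them by pieces that are, and then embed these using a linear version of Hall's marriage theorem.

**Lemma 4.5.** *For all $L$ and $\epsilon\in(0,1)$ there is an $L'$ with the following property. For every $\bar A$-module $X$ of $\bar k$-dimension $u\le L$, there are an $A$-submodule $Y\subseteq X$ with $\dim_kY\le L'$ and a number $\theta>0$ such that*

- $\theta\dim_kY\ge(1-\epsilon)u$, *and*
- $\dim_{\bar k}\bar kU\ge\theta\dim_kU$ *for every $k$-subspace $U\subseteq Y$.*

*Proof.* Identify $X$ with $\bar k^u$. The matrices of a $k$-basis of $A$ have at most $aL^2$ entries in total. Let $W_j\subseteq\bar k$ be the $k$-span of the monomials of degree at most $j$ in these entries. Since $\dim W_j\le(j+1)^{aL^2}$, there is a $j$, bounded in terms of $a,L,\epsilon$, with $\dim W_j\ge(1-\epsilon)\dim W_{j+1}$.

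Put $Y=A\cdot W_j^u$ and $\theta=1/\dim W_{j+1}$. Then $W_j^u\subseteq Y\subseteq W_{j+1}^u$, which gives the bound on $\dim_kY$ and the first property. If $\bar kU$ has dimension $w$, then projection onto some $w$ coordinates is injective on it. This embeds $U$ in $W_{j+1}^w$. ∎

**Lemma 4.6.** *Let $\mathcal T$ be a finite set of modules, and put $\kappa=\sum_{Y\in\mathcal T}|Y|^2$. Let $m_Y\ge0$ be integers, and suppose that*
$$t_U(M)\ge\sum_Ym_Y\dim U_Y-\Delta\qquad\text{for all }U.$$
*Then some morphism $\bigoplus Y^{m_Y}\to M$ has a kernel of dimension at most $\Delta+\kappa$.*

*Proof.* Choose a morphism $\phi$ uniformly at random. For $x\in\bigoplus Y^{m_Y}$, let $U_Y$ be the span of the components of $x$ that lie in copies of $Y$. Then $\phi(x)$ is uniformly distributed in a space of dimension $t_U(M)$. There are at most $q^\kappa$ choices of $U$, and each arises from at most $q^{\sum m_Y\dim U_Y}$ vectors $x$. So the expected cardinality of $\ker\phi$ is at most $q^{\kappa+\Delta}$. ∎

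*Proof of Theorem 4.1.* By Corollary 4.4, $\bar M$ contains a direct sum $\bigoplus X_i$ of modules of bounded dimension, with total dimension at least $(1-\epsilon)|M|$. Take $Y_i\subseteq X_i$ and $\theta_i$ from Lemma 4.5. Let $\mathcal T$ be the finite set of isomorphism classes of $A$-modules of dimension at most $L'$, and put $m_Y=\lfloor\sum_{Y_i\cong Y}\theta_i\rfloor$.

We have $\operatorname{Hom}_A(Y,\bar M)=\bar k\otimes\operatorname{Hom}_A(Y,M)$. So for any $U$, the scalar extension of the space defining $t_U(M)$ contains $\bar kU_{Y_i}\subseteq X_i$ for every $i$. These subspaces are independent, so
$$t_U(M)\ge\sum_i\theta_i\dim U_{Y_i}\ge\sum_Ym_Y\dim U_Y.$$

Lemma 4.6 gives a morphism $\bigoplus Y^{m_Y}\to M$ whose kernel has dimension at most $\kappa$. Deleting a summand onto which the kernel projects nontrivially makes the kernel smaller. After at most $\kappa$ deletions we have a submodule of $M$ of dimension at least $(1-\epsilon)^2|M|-\kappa-\kappa L'$.

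This is at least $(1-3\epsilon)|M|$, unless $|M|\le\kappa(1+L')/\epsilon$. In that case $M$ itself has bounded dimension. ∎

## 5 Stability

We now prove the convergence in part 2 of the Main Theorem, in a stronger form.

**Theorem 5.1.** *Let $A$ be tame and $k$ finite. For every $\epsilon>0$ there are $\delta>0$ and $L$ with the following property. If $d(M,N)\le\delta(|M|+|N|)$, then $M$ and $N$ have a common refinement $Q$ with*
$$|M|+|N|-2|Q|\le\epsilon(|M|+|N|)$$
*whose indecomposable summands have dimension at most $L$.*

It is not enough to cut $M$ and $N$ separately, since nothing forces the two sets of pieces to agree. Instead we sort the summands into boundedly many colors, so that large summands of the same color can hold the same pieces in the same proportions. Theorem 3.1 refines the two colorings. We cut this refinement into pieces, and hand the pieces out to the individual summands with Lemma 4.6. The resulting maps are only nearly injective, and the next lemma corrects this.

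**Lemma 5.2.** *Let $\phi\colon\bigoplus Y_i\to X$ be a morphism and $\tau>0$. There are submodules $K_i\subseteq Y_i$ such that $\bigoplus Y_i/K_i\le X$ and*
$$\sum|K_i|\le\tau\sum|Y_i|+|\ker\phi|/\tau.$$

*Proof.* For a set $J$ of indices, let $K_J=\ker\phi\cap\bigoplus_{i\in J}Y_i$. Start with all indices. While the projection of $K_J$ to some $Y_i$ has dimension greater than $\tau|Y_i|$, remove $i$ from $J$ and put $K_i=Y_i$. Each removal lowers $|K_J|$ by more than $\tau|Y_i|$. So the removed modules have total dimension at most $|\ker\phi|/\tau$.

For the remaining indices, let $K_i$ be the projection of the final $K_J$ to $Y_i$. Then $\bigoplus Y_i/K_i$ is a quotient of $(\bigoplus_{i\in J}Y_i)/K_J$, which embeds in $X$. ∎

*Proof of Theorem 5.1.* Fix $\eta\in(0,1)$, and put $v=|M|+|N|$.

*Choosing a scale.* Let $\mathcal T_s$ be the finite set of isomorphism classes of indecomposables of dimension at most $s$, and let $\kappa(s)=\sum_{Y\in\mathcal T_s}|Y|^2$. Let $s_0\geq1$ be an integer bound given by Theorem 4.1 for $\eta$. Choose integers $s_{l+1}>\max(s_l,\kappa(s_l)/\eta)$.

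For some $l\le1/\eta$, the indecomposable summands of $M\oplus N$ with dimension in $(s_l,s_{l+1}]$ have total dimension at most $\eta v$. Put $s=s_l$, $\mathcal T=\mathcal T_s$ and $\kappa=\kappa(s)$. Let $C\ge1$ be a Lipschitz constant for the finitely many functions $\mu_Y$ and $t_U$ associated to $\mathcal T$. All these quantities are bounded in terms of $A$ and $\eta$.

*Coloring.* An indecomposable summand that lies in $\mathcal T$ gets its own isomorphism class as its color. Any other indecomposable summand $X$ gets the color
$$\big(\lfloor t_U(X)/(\eta|X|)\rfloor\big)_U.$$
The number of colors is bounded. Write $M=\bigoplus M^c$ and $N=\bigoplus N^{c'}$ by color.

If $\delta$ is small enough in terms of $A$ and $\eta$, Theorem 3.1 gives modules $Q_{cc'}$ satisfying (1) with total loss at most $\eta v/(Cs)$. Put $Q^c=\bigoplus_{c'}Q_{cc'}$ and $\ell_c=|M^c|-|Q^c|$. Then $d(M^c,Q^c)\le\ell_c$.

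*Cutting.* If $c=Y\in\mathcal T$, then $\mu_Y(Q^c)\ge\mu_Y(M^c)-C\ell_c$. So the summands of $Q^c$ not isomorphic to $Y$ have total dimension at most $Cs\ell_c$. Discard them, and do the same for the colors $c'\in\mathcal T$ of $N$. This discards at most $\eta v$ dimensions.

If neither $c$ nor $c'$ lies in $\mathcal T$, apply Theorem 4.1 to $Q_{cc'}$. In all cases we are left with a submodule $T_{cc'}\subseteq Q_{cc'}$ that is a direct sum of members of $\mathcal T$, which we call *pieces*. The module $T=\bigoplus T_{cc'}$ satisfies $v-2|T|\le4\eta v$.

*Distributing the pieces.* We claim that each piece $Y$ of $T$ has a submodule $K_Y$ such that $\bigoplus Y/K_Y$ is a refinement of $M$ and $\sum|K_Y|\le6\sqrt\eta\,v$.

Put $T^c=\bigoplus_{c'}T_{cc'}$, and note that $|T^c|\le|M^c|$. If $c\in\mathcal T$, then $T^c$ and $M^c$ are powers of the same indecomposable. So $T^c$ is already a refinement of $M^c$.

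Otherwise write $T^c=\bigoplus_{Y\in\mathcal T}Y^{m_Y}$. Since $T^c\subseteq Q^c$, for all $U$ we have
$$t_U(M^c)\ge t_U(Q^c)-C\ell_c\ge\sum m_Y\dim U_Y-C\ell_c.$$
Let $X$ be an indecomposable summand of $M^c$, and put $w=|X|/|M^c|$. The ratio $t_U(M^c)/|M^c|$ is a weighted average of numbers within $\eta$ of $t_U(X)/|X|$. Therefore
$$t_U(X)\ge\sum wm_Y\dim U_Y-wC\ell_c-\eta|X|.$$

If $|X|>s_{l+1}$, then $\kappa\le\eta|X|$, and we allot $T_X=\bigoplus Y^{\lfloor wm_Y\rfloor}$ to $X$. Lemma 4.6 gives a morphism $T_X\to X$ whose kernel has dimension at most $wC\ell_c+2\eta|X|$. Over all $X$ and $c$, these bounds sum to at most $3\eta v$. Apply Lemma 5.2 to each morphism with $\tau=\sqrt\eta$. This costs at most $4\sqrt\eta\,v$ in total.

If $|X|\le s_{l+1}$, we allot nothing to $X$. The shares $w|T^c|\le|X|$ of these summands add up to at most $\eta v$. Rounding down leaves at most $\kappa\le\eta|X|$ dimensions unallotted for each larger summand $X$. So the unallotted pieces have total dimension at most $2\eta v$. Putting $K_Y=Y$ for them proves the claim.

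*Conclusion.* The same argument gives submodules $K'_Y$ for $N$. Then $Q=\bigoplus Y/(K_Y+K'_Y)$ is a refinement of both $M$ and $N$, and its summands have dimension at most $s$. Finally,
$$v-2|Q|\le4\eta v+24\sqrt\eta\,v\le28\sqrt\eta\,v.$$
Choose $\eta$ with $28\sqrt\eta\le\epsilon$. ∎

## 6 Counterexamples to a strengthening of the stability theorem

Both constructions in this section start from a family of modules that depends polynomially on a parameter. We sum the family over two disjoint sets of parameter values. Polynomials of low degree can be recovered from their values on either set, so the two sums are close. Their summands, however, are different.

### 6.1 Algebras of infinite type

**Theorem 6.1.** *Suppose $A$ is not of finite type. If $k$ is finite, then $\omega_A(\delta)\ge c/\log(1/\delta)$ for some $c>0$ and all small $\delta$. If $k$ is infinite, then $\omega_A$ is bounded away from zero.*

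*Proof.* By the second Brauer–Thrall theorem [Ba, Bo], $\bar A$ has infinitely many indecomposables of some dimension. There is therefore an $\bar A$–$\bar k[t]$-bimodule $B'$, free of finite rank over $\bar k[t]$, with infinitely many non-isomorphic indecomposable fibers. In the tame case this follows from the definition. In the wild case put $x=t$ and $y=0$.

Indecomposability and isomorphism of fibers are constructible conditions. Hence all but finitely many fibers are indecomposable, and each isomorphism class occurs a bounded number of times.

Let $B$ be the bimodule of Remark 2.3, of rank $b$. Each conjugate of $B'$ has the two properties just stated. So there are a constant $h$ and a cofinite set of *good* $z\in\bar k$ such that each good fiber $\bar B_z$ shares a direct summand with at most $h$ good fibers.

Suppose there are at least $n$ monic irreducible polynomials of degree $e$ over $k$ whose roots are all good. Choose any $u=\lfloor n/(eh+1)\rfloor$ of them, and let $p$ be their product. At most $ehu$ of the polynomials have a root whose fiber shares a summand with the fiber at a root of $p$. Let $p'$ be the product of $u$ of the others, and put
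$$M=B/Bp,\qquad N=B/Bp'.$$
These modules have dimension $beu$. Their indecomposable summands have dimension at most $be$, and they have no summand in common.

Identify $B$ with $k[t]^b$, and let $D$ bound the degrees of the entries in the matrices by which $A$ acts. The $A$-submodule generated by the vectors of degree less than $eu-D$ consists of vectors of degree less than $eu$. It therefore embeds in both $M$ and $N$, which gives $d(M,N)\le2bD$.

Let $Q$ be a common refinement, and put $\ell=|M|-|Q|$. At most $\ell$ summands of $M$ are changed in passing to $Q$, and likewise for $N$. No summand of $Q$ is an unchanged summand of both modules, so $|Q|\le2\ell be$. We conclude that
$$\frac{d(M,N)}{|M|+|N|}\le\frac{D}{eu},\qquad\frac{\operatorname{Ref}(M,N)}{|M|+|N|}\ge\frac1{2be+1}.$$

If $k$ is infinite, take $e=1$ and $u\to\infty$. If $k=\mathbb F_q$ and $e$ is large, we can take $n\ge q^e/(2e)$, so that $D/(eu)\le q^{-e/2}$. Now let $e=\lceil2\log_q(1/\delta)\rceil$. ∎

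### 6.2 Wild algebras

Over a finite field, the summands in the last proof had to grow, and we could only show that each loses one dimension. For a wild algebra we can make them lose a fixed fraction.

**Theorem 6.2.** *If $A$ is wild and $k=\mathbb F_q$, then $\omega_A$ is bounded away from zero.*

Let $B'$ exhibit the wildness of $\bar A$, and let $B$ be as in Remark 2.3, of rank $b$. Let $D$ bound the degrees of the entries in its action matrices. A pair $V$ of $n\times n$ matrices over $k$ is a $k\langle x,y\rangle$-module. It gives an $A$-module $B(V)=B\otimes V$ on the vector space $k^m$, where $m=bn$.

**Lemma 6.3.** *For any module $Z$ and uniformly random $V$, we have $\Pr[B(V)\cong Z]\le2^mq^{-n^2}$.*

*Proof.* If $B(V)\cong Z$, then $B'\otimes\bar V$ is a direct summand of $\bar Z$. Up to isomorphism there are at most $2^m$ such summands. Each determines $\bar V$, and hence $V$ up to conjugacy, by the Noether–Deuring theorem. A conjugacy class contains at most $q^{n^2}$ of the $q^{2n^2}$ pairs. ∎

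Put $s=2(3a+2)b^2$ and $\theta=1/s$. Let $t=2h+1$ be a large odd number. Let $z\mapsto V(z)$ be a uniformly random polynomial function of degree at most $s$ from $\{0,1\}^t\subseteq k^t$ to pairs of $n\times n$ matrices. Put $M_z=B(V(z))$.

Let $\Omega_0$ be the set of $z$ with at most $h$ ones, let $\Omega_1$ be its complement, and put
$$M=\bigoplus_{z\in\Omega_0}M_z,\qquad N=\bigoplus_{z\in\Omega_1}M_z.$$

**Lemma 6.4.** *For every choice of $V$, we have $d(M,N)\le sD\binom th2^{1-t}(|M|+|N|)$.*

*Proof.* View $M\oplus N$ as the space of functions $\{0,1\}^t\to k^m$. Let $E_j$ be the subspace of functions of degree at most $j$. The action of $A$ raises degrees by at most $sD$, so $Q=A\cdot E_{h-sD}$ lies in $E_h$.

A function of degree at most $h$ is determined by its values on $\Omega_0$, since its multilinear coefficients can be read off in order of increasing degree. The substitution $z\mapsto(1,\dots,1)-z$ gives the same for $\Omega_1$. So $Q$ embeds in both $M$ and $N$. Finally, $|M|=|N|=m2^{t-1}$ and $|Q|\ge m\big(2^{t-1}-sD\binom th\big)$. ∎

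For $J\subseteq\Omega_1$ with at most $s$ elements, call an $m$-dimensional module **$J$-covered** if it has a subquotient of dimension at least $(1-\theta)m$ of the form $Y\oplus\bigoplus_{z'\in J}X_{z'}$, where

- each $X_{z'}$ is a direct summand of some subquotient of $M_{z'}$ that has dimension at least $(1-\theta^2)m$, and
- $Y$ is a direct sum of modules of dimension at most $\theta m$.

**Lemma 6.5.** *For fixed $t$ and large $n$, we can choose $V$ so that no $M_z$ with $z\in\Omega_0$ is $J$-covered for any $J$.*

*Proof.* Fix $z$ and $J$, and condition on the values of $V$ on $J$. There is a product of at most $s$ factors of the form $z_l$ or $1-z_l$ that vanishes on $J$ and equals $1$ at our point $z$. Adding multiples of this product to $V$ shows that $V(z)$ is still uniformly distributed.

We count the $J$-covered modules up to isomorphism.

- A subquotient of $M_{z'}$ that loses at most $\theta^2m$ dimensions is specified by at most $\theta^2m$ linear equations and at most $\theta^2m$ vectors. It has at most $2^m$ direct summands. So there are at most $2^{sm}q^{2\theta m^2}$ choices for all the $X_{z'}$ together.
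- There are at most $2^m$ choices for the dimensions of the summands of $Y$. Their action matrices have at most $a\theta m^2$ entries in total.
- In a suitable basis, the action matrices of the subquotient are principal submatrices of those of the module. At most $2a\theta m^2$ entries remain to be chosen.

The number of $J$-covered modules is thus at most
$$2^{(s+1)m}q^{(3a+2)\theta m^2}=2^{(s+1)m}q^{n^2/2}.$$
By Lemma 6.3, $M_z$ is $J$-covered with probability at most $2^{(s+2)bn}q^{-n^2/2}$. This tends to zero, while the number of pairs $(z,J)$ does not depend on $n$. ∎

*Proof of Theorem 6.2.* Choose $V$ as in Lemma 6.5, and put $\epsilon=\theta^3/2$. Suppose $Q$ is a common refinement of $M$ and $N$ with $|Q|\ge(1-\epsilon)|M|$. Write $Q=\bigoplus Q_{zz'}$ as in (1), with $z\in\Omega_0$ and $z'\in\Omega_1$.

Call $z'$ *good* if $\sum_z|Q_{zz'}|\ge(1-\theta^2)m$. At most a fraction $\epsilon/\theta^2=\theta/2$ of the $z'$ are not good. So the $Q_{zz'}$ with $z'$ good have total dimension at least $(1-\theta)|M|$. Hence, for some $z$, the subquotient $\bigoplus_{z'\text{ good}}Q_{zz'}$ of $M_z$ has dimension at least $(1-\theta)m$.

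Let $J$ be the set of good $z'$ with $|Q_{zz'}|>\theta m$. It has at most $s$ elements, and $M_z$ is $J$-covered. This contradicts the choice of $V$.

Therefore $\operatorname{Ref}(M,N)>\epsilon(|M|+|N|)$. The number $\epsilon$ does not depend on $t$, while the factor $sD\binom th2^{1-t}$ in Lemma 6.4 tends to zero as $t\to\infty$. ∎

Proposition 3.4 and Theorems 5.1, 6.1 and 6.2 together prove the Main Theorem.

## 7 Conclusion

When errors are measured by dimension, the existence of a size-independent Krull–Schmidt theorem for nearby modules is decided by representation type. Over a finite field it exists exactly for tame algebras, and over an infinite perfect field exactly for algebras of finite type.

For the large grids used in applications the general answer is negative, even if a small fixed fraction of the module may be discarded. What remains true there is stability at any fixed relative resolution, and Lipschitz stability for modules with summands from a fixed finite list.

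The upper bound in the tame case is not explicit, because Theorem 3.1 is proved by compactness. We would like to know whether $1/\log(1/\delta)$ is the true order of $\omega_A$ for every tame algebra of infinite type over a finite field. An effective form of Theorem 3.1 would also be useful, since by Corollary 3.2 it would give explicit dimension-free guarantees for the large summands of interleaved modules.
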